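\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{$\tau$-Tilting Modules over Self-Injective Nakayama Algebras and Representation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\md}{mod}

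\begin{document}

\maketitle

\begin{abstract}
We show that a Gorenstein-projective $\tau$-tilting module over a representation-finite string algebra can have a wild endomorphism algebra, which answers a question of Liu and Xin. We then determine when this kind of failure occurs for a self-injective Nakayama algebra with $n\geq 13$ simple modules and Loewy length $r$: all its support $\tau$-tilting modules have representation-finite endomorphism algebras if and only if $r\leq 5$ or $r\equiv 0,\pm1 \pmod n$. The condition is sufficient for every $n$.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$. For a finite dimensional algebra $A$, we write $\md A$ for its category of finite dimensional right modules and $\tau_A$ for the Auslander--Reiten translation.

The tilting theorem of Brenner and Butler \cite{BB} describes a torsion pair in the module category of the endomorphism algebra $B$ of a tilting module. Happel and Ringel \cite{HR} proved that this torsion pair splits when the original algebra is hereditary, so that finite representation type passes to $B$. In general it does not split, and $B$ may have many more modules than the algebra one started with. The same problem arises for the support $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR}, for which versions of the tilting theorem were proved by Jasso \cite{J} and Treffinger \cite{T}.

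Recently Liu and Xin \cite{LX} studied endomorphism algebras of Gorenstein-projective modules over string algebras. They obtained finiteness results under additional hypotheses, for instance when the Cohen--Macaulay Auslander algebra is representation-finite, and they left the following open.

\begin{question}[\cite{LX}]\label{question}
Let $A$ be a representation-finite string algebra. Is $\End_A(T)$ representation-finite for every basic Gorenstein-projective support $\tau$-tilting $A$-module $T$?
\end{question}

Let $N(n,r)$ be the self-injective Nakayama algebra with $n$ simple modules and Loewy length $r\geq2$. It is a representation-finite string algebra, and all its modules are Gorenstein-projective. Our main result answers Question \ref{question} for these algebras.

\begin{theorem}[Theorem \ref{main}]
Let $A=N(n,r)$ with $n\geq 13$. The following are equivalent.
\begin{enumerate}
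\item $\End_A(T)$ is representation-finite for every support $\tau$-tilting $A$-module $T$.
\item $r\leq 5$ or $r\equiv 0,\pm1\pmod n$.
\end{enumerate}
If these conditions fail and $r\geq 10$, then some $\tau$-tilting $A$-module has a wild endomorphism algebra.
\end{theorem}

\begin{cor}[Corollary \ref{answer}]
The answer to Question \ref{question} is negative.
\end{cor}

One implication needs no restriction on the number of simple modules.

\begin{theorem}[Theorem \ref{residues}, Theorem \ref{short}]
Let $A=N(n,r)$, where $r\leq5$ or $r\equiv0,\pm1\pmod n$. Then every support $\tau$-tilting $A$-module has a representation-finite endomorphism algebra.
\end{theorem}

The equivalence also holds when $n\geq5$ and $r\geq30$. We do not obtain a classification for all small $n$; Remark \ref{left} says which pairs remain.

The case $r\equiv1\pmod n$ follows from known results. There $A$ is symmetric, so $\End_A(T)$ is a quotient of the endomorphism algebra of a two-term tilting complex \cite{AIR}, and the latter is stably equivalent to $A$ \cite{Ri}. This argument is not available for the other residues. The $\tau$-tilting modules over Nakayama algebras were classified by Adachi \cite{Ad}. Aihara and Honma \cite{AH} showed that many of the algebras $N(n,r)$ are not silting-discrete, which is a statement about silting complexes of arbitrary length, whereas we are concerned with modules. One of our two constructions produces a commutative ladder. It is related to Ladkani's derived equivalences between ladders and linear Nakayama algebras \cite{La}, and the representation type of ladders is known, see \cite{EH}.

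\subsection{Preliminaries}

We refer to \cite{ASS} for unexplained notions. A module $T$ is \emph{$\tau$-rigid} if $\Hom_A(T,\tau_AT)=0$. A basic $\tau$-rigid module is \emph{$\tau$-tilting} if it has as many indecomposable summands as there are simple $A$-modules. A \emph{support $\tau$-tilting} module is a $\tau$-tilting module over $A/AeA$ for an idempotent $e$.

\begin{prop}[\cite{AIR}, Lemma 2.1 and Proposition 2.2]\label{air}
A support $\tau$-tilting $A$-module $T$ is $\tau$-rigid over $A$, and it is a tilting module over $A/\Ann T$.
\end{prop}

An integral quadratic form is \emph{weakly positive} if it is positive on all nonzero vectors with nonnegative coordinates.

\begin{theorem}[\cite{Bo}]\label{tits}
Let $\Gamma$ be an algebra whose quiver is acyclic. If $\Gamma$ is representation-finite, then its Tits form is weakly positive. The converse holds if $\Gamma$ has a preprojective component.
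\end{theorem}

A preprojective component exists when the radical of each indecomposable projective module is indecomposable or zero, since the separation condition then holds \cite[Section IX.4]{ASS}.

\begin{theorem}[\cite{Ga}, \cite{DS}]\label{cover}
Let $R\to B$ be a Galois covering of an algebra $B$ by a locally bounded category $R$. If $B$ is representation-finite (respectively tame), then so is every finite full subcategory of $R$.
\end{theorem}

By Drozd's theorem \cite{Dr}, an algebra which is not tame is wild.

From now on $A=N(n,r)$. Its quiver has vertices $\mathbb Z/n$ and arrows $i\to i+1$, and all paths of length $r$ are zero. Let $\tilde A$ be defined in the same way with vertex set $\mathbb Z$. For $i\leq j<i+r$, let $[i,j]$ be the uniserial $\tilde A$-module with composition factors $S_i,\dots,S_j$, read from the top to the socle. We use the same symbol for its push-down to $A$ and for the set $\{i,\dots,j\}$. Every indecomposable $A$-module has this form. Two intervals give isomorphic $A$-modules exactly when they differ by a \emph{shift}, that is, a translation by a multiple of $n$. The indecomposable projectives are the $P_i=[i,i+r-1]$, and $\tau_A[i,j]=[i+1,j+1]$ for the other intervals. We have
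\begin{equation}\label{hom}
\Hom_{\tilde A}([i,j],[i',j'])\neq0\iff i'\leq i\leq j'\leq j .
\end{equation}
In this case the space is spanned by the \emph{canonical map}, whose image is $[i,j']$. Over $A$, the morphism space is the direct sum of these spaces over all shifts of the target.

\begin{rmk}\label{poset}
For intervals containing $0$, condition \eqref{hom} reduces to $i'\leq i$ and $j'\leq j$, and a composite of canonical maps is canonical. So finitely many such intervals span a full subcategory of $\md\tilde A$ which is the incidence algebra of this partial order.
\end{rmk}

Let $D$ be a quotient of $A$, or a finite dimensional quotient of $\tilde A$. If $S_i$ is a $D$-module, let $f_D(i)$ be the largest $j$ such that $[i,j]$ is a $D$-module. Then $[i,f_D(i)]$ is the projective cover of $S_i$ over $D$, and $f_D(i)\leq f_D(i')$ whenever $i\leq i'\leq f_D(i)$. Every ideal of $A$ is spanned by paths. Hence, for $D=A/\Ann T$, an interval is a $D$-module if and only if it is contained in a shift of an indecomposable summand of $T$.

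Finally, the \emph{ladder} $L_m$ is given by the quiver
$$\xymatrix{
x_1\ar[r]\ar[d]&x_2\ar[r]\ar[d]&\cdots\ar[r]&x_m\ar[d]\\
y_1\ar[r]&y_2\ar[r]&\cdots\ar[r]&y_m}$$
with all squares commutative. Its Tits form is
$$q_m=\sum_{i=1}^m(x_i^2+y_i^2-x_iy_i)-\sum_{i=1}^{m-1}(x_ix_{i+1}+y_iy_{i+1}-x_iy_{i+1}).$$

\section{Modules over the Endomorphism Algebra}

As in \cite{T}, we apply the classical tilting theorem over the quotient of $A$ by the annihilator of $T$. The modules which that theorem does not reach are governed by second extension groups, and the aim of this section is to compute them.

\subsection{Triples}

\begin{defi}
Let $\mathcal U$ and $\mathcal V$ be classes of modules over an algebra $D$. A \emph{triple} for $(\mathcal U,\mathcal V)$ consists of $X\in\add\mathcal U$, $Y\in\add\mathcal V$ and $\xi\in\Ext^2_D(X,Y)$. An isomorphism $(X,Y,\xi)\cong(X',Y',\xi')$ is a pair of isomorphisms $g:X\to X'$ and $h:Y\to Y'$ such that $h_*\xi=g^*\xi'$. Direct sums are formed componentwise. We call $(\mathcal U,\mathcal V)$ \emph{finite over $D$} if there are only finitely many indecomposable triples up to isomorphism.
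\end{defi}

The next statement is a standard consequence of tilting theory.

\begin{prop}\label{triples}
Let $T$ be a tilting module over an algebra $C$, and let $\mathcal F$ be the class of $C$-modules $Y$ with $\Hom_C(T,Y)=0$. Then $B=\End_C(T)$ is representation-finite if and only if $(\Fac T,\mathcal F)$ is finite over $C$.
\end{prop}

\begin{proof}
By the tilting theorem \cite[Section VI.3]{ASS}, the functors $\Ext^1_C(T,-)$ and $\Hom_C(T,-)$ identify $\mathcal F$ and $\Fac T$ with the torsion class and the torsion-free class of a torsion pair in $\md B$. So each $B$-module $M$ has a canonical sequence
$$0\to\Ext^1_C(T,Y)\to M\to\Hom_C(T,X)\to0$$
with $X\in\Fac T$ and $Y\in\mathcal F$. The derived equivalence $\mathbf R\!\Hom_C(T,-)$ of \cite{Ha} sends $Y[1]$ and $X$ to the end terms. Therefore extensions of this form are classified by $\Ext^2_C(X,Y)$, naturally in $X$ and $Y$. The canonical sequence is functorial in $M$. Hence we obtain a bijection between isomorphism classes of $B$-modules and of triples, and it respects direct sums.
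\end{proof}

\subsection{Second Extensions of Intervals}

In this subsection $D$ is a quotient of $A$ or a finite dimensional quotient of $\tilde A$. We fix $e$ such that $P_e$ is a $D$-module, and we consider $D$-modules $X=[e,j]$ and $Y=[u,c]$, where $Y$ has length less than $n$.

\begin{lem}\label{ext}
The space $\Ext^2_D(X,Y)$ is nonzero if and only if
\begin{equation}\label{ineq}
j+1<u\leq e+r\leq c\leq f_D(j+1),
\end{equation}
after a shift of $Y$ in case $D$ is a quotient of $A$. It is then one dimensional, and it is spanned by the class $\varepsilon(X,Y)$ of the canonical map from the second syzygy $[e+r,f_D(j+1)]$ of $X$ to $Y$.
\end{lem}

\begin{proof}
If $j=e+r-1$, then $X$ is projective and \eqref{ineq} fails. Otherwise put $f=f_D(j+1)$. There is an exact sequence
\begin{equation}\label{res}
0\to[e+r,f]\to[j+1,f]\to P_e\to X\to0
\end{equation}
whose middle terms are projective over $D$. Its first term is zero if $f<e+r$. So $\Ext^2_D(X,Y)$ is the cokernel of the restriction map
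$$\Hom_D([j+1,f],Y)\to\Hom_D([e+r,f],Y).$$
No composition factor of $Y$ is repeated, so both spaces have dimension at most one, and at most one shift of $Y$ contains $e+r$. By \eqref{hom}, the second space is nonzero if and only if $u\leq e+r\leq c\leq f$. Its generator extends to $[j+1,f]$ if and only if $u\leq j+1$.
\end{proof}

\begin{lem}\label{natural}
Assume that \eqref{ineq} holds.
\begin{enumerate}
\item The exact functor $\md D\to\md A$, given by restriction or push-down, sends $\varepsilon(X,Y)$ to the generator $\varepsilon(X,Y)$ of $\Ext^2_A(X,Y)$.
\item If $X'=[e,j']$ with $j'\leq j$, and $(X',Y)$ satisfies \eqref{ineq}, then the canonical map $X\to X'$ sends $\varepsilon(X',Y)$ to $\varepsilon(X,Y)$.
\item If $Y\to Y'$ is a canonical map and $(X,Y')$ satisfies \eqref{ineq}, then it sends $\varepsilon(X,Y)$ to $\varepsilon(X,Y')$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $f_D\leq f_A$, the inequalities \eqref{ineq} also hold for $A$. The identity of $P_e$ and the canonical surjection $P_{j+1}\to[j+1,f_D(j+1)]$ define a morphism from the sequence \eqref{res} for $A$ to the one for $D$. On the first terms it is the canonical surjection. This proves (1).

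In the same way, the identity of $P_e$ and the canonical map $[j+1,f_D(j+1)]\to[j'+1,f_D(j'+1)]$ lift $X\to X'$ and induce the canonical surjection on second syzygies. This proves (2).

For (3), the composite of the two canonical maps is canonical because $e+r$ belongs to $Y'$.
\end{proof}

\subsection{Blocks}

Let $T$ be a support $\tau$-tilting $A$-module. We fix the notation $C=A/\Ann T$ and $B=\End_A(T)=\End_C(T)$, and we take $\mathcal F\subseteq\md C$ as in Proposition \ref{triples}. Put
$$E=\{e\in\mathbb Z: P_e\in\add T\}.$$
Consider all intervals which represent nonprojective indecomposable summands of the $A$-module $T$. If $[i,j]$ is maximal among them for inclusion, we call $[i+1,j+1]$ a \emph{block}.

\begin{lem}\label{blocks}
\begin{enumerate}
\item A block has fewer than $\min(n,r)$ elements and does not meet $E$. Distinct blocks are disjoint.
\item Every indecomposable module in $\mathcal F$ is contained in a block.
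\item If $X\in\Fac T$ is indecomposable and has projective dimension at least two over $C$, then $X=[e,j]$ with $e\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
We use throughout that $\Hom_A(T,\tau_AT)=0$.

(1) Let $[i,j]$ be a nonprojective summand. Its length is less than $r$. If its length were at least $n$, then \eqref{hom} would give a nonzero map $[i+n,j+n]\to[i+1,j+1]$. Likewise, an element $e\in E\cap[i+1,j+1]$ would give a nonzero map $P_e\to[i+1,j+1]$. Now take two distinct maximal intervals $[i,j]$ and $[i',j']$, say with $i<i'$ and $j<j'$. If their blocks meet, then $i'\leq j$, and there is a nonzero map $[i',j']\to[i+1,j+1]$. Each of these is a contradiction.

(2) We have $\mathcal F=\Sub(\tau_CT)$, and $\tau_CT$ is a submodule of $\tau_AT$, see \cite[Theorem VI.2.5 and Lemma VIII.5.2]{ASS}. An indecomposable module in $\mathcal F$ has a simple socle. Hence it embeds in the translate of a single nonprojective summand of $T$.

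(3) Write $X=[i,j]$ and $f=f_C$. Since $X$ has a simple top, it is a quotient of a summand $T'=[i,j']$ of $T$. The assumption on $X$ means that $j<f(i)<f(j+1)$. The interval $[j+1,f(j+1)]$ lies in a summand $T''=[i'',j'']$ of $T$. As $j''>f(i)$, the definition of $f(i)$ forces $i''>i$. Thus
$$i+1\leq i''\leq j+1\leq j'+1\leq f(i)+1\leq j''.$$
If $T'$ were not projective over $A$, these inequalities would give a nonzero map $T''\to\tau_AT'$. So $T'=P_i$ and $i\in E$.
\end{proof}

For a block $\beta$, let $\mathcal U_\beta$ be the set of modules $[e,j]$ with $e\in E$ and $e+r\in\beta$. Let $\mathcal V_\beta$ be the set of indecomposable modules in $\mathcal F$ which are contained in $\beta$. Since $\beta$ has fewer than $n$ elements, each of these $A$-modules is represented by exactly one interval of the stated form, and no shift is needed in Lemma \ref{ext}.

\begin{cor}\label{reduction}
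If $(\mathcal U_\beta,\mathcal V_\beta)$ is finite over $C$ for every block $\beta$, then $B$ is representation-finite.
\end{cor}

\begin{proof}
There are finitely many blocks up to shift. By Lemma \ref{blocks} (1), blocks which are not shifts of each other have no module of $\mathcal U$ or of $\mathcal V$ in common. Let $X\in\Fac T$ and $Y\in\mathcal F$ be indecomposable with $\Ext^2_C(X,Y)\neq0$. Lemmata \ref{blocks} and \ref{ext} show that $X\in\mathcal U_\beta$ and $Y\in\mathcal V_\beta$ for one and the same $\beta$.

It follows that every triple for $(\Fac T,\mathcal F)$ is a direct sum of triples for the pairs $(\mathcal U_\beta,\mathcal V_\beta)$ and of a triple $(X,0,0)$. As $C$ is representation-finite, Propositions \ref{air} and \ref{triples} finish the proof.
\end{proof}

\section{The Representation-Finite Cases}

We keep the notation of the previous subsection.

\subsection{The Residues $0$ and $\pm1$}

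\begin{theorem}\label{residues}
If $r\equiv0,\pm1\pmod n$, then $B$ is representation-finite.
\end{theorem}

\begin{proof}
Let $\beta$ be a block, and let $e\in E$ satisfy $e+r\in\beta$. Recall that $E$ is stable under shifts and does not meet $\beta$.
\begin{itemize}
\item If $r\equiv0$, then $e+r\in E$, which is impossible.
\item If $r\equiv1$, then $e+r-1\in E$, so $e+r$ is the least element of $\beta$.
\item If $r\equiv-1$, then $e+r+1\in E$, so $e+r$ is the greatest element of $\beta$.
\end{itemize}
Hence there is at most one such $e$. If there is none, then $\mathcal U_\beta$ is empty and there is nothing to prove. Otherwise $\mathcal U_\beta$ consists of the nonzero quotients of $P_e$.

Take a triple $(X,Y,\xi)$ for $(\mathcal U_\beta,\mathcal V_\beta)$ with $\xi\neq0$. The summands of $Y$ which do not contain $e+r$ split off by Lemma \ref{ext}, so we discard them. The remaining ones all have their top at $e+r$, or all have their socle at $e+r$. We may therefore write $X=\bigoplus X_a$ and $Y=\bigoplus Y_b$, with indecomposable summands, in such a way that there are canonical maps $X_{a'}\to X_a$ for $a<a'$ and $Y_b\to Y_{b'}$ for $b<b'$.

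View $\xi$ as a matrix with entries $\xi_{ab}\in\Ext^2_C(X_a,Y_b)$. Let $a$ be its first nonzero row and $\xi_{ab}$ the first nonzero entry of that row. If $\xi_{ab'}\neq0$ with $b'>b$, then by Lemma \ref{natural} (3) the map $Y_b\to Y_{b'}$ sends $\xi_{ab}$ to a nonzero multiple of $\xi_{ab'}$. So elementary automorphisms of $Y$ clear the rest of row $a$, and they leave the earlier rows zero. After this, Lemma \ref{natural} (2) shows that elementary automorphisms of $X$ clear the rest of column $b$ without changing row $a$. Thus $(X_a,Y_b,\xi_{ab})$ is a direct summand of the triple.

Consequently every indecomposable triple is isomorphic to $(X,0,0)$, $(0,Y,0)$ or $(X,Y,\varepsilon(X,Y))$ with $X$ and $Y$ indecomposable. Now apply Corollary \ref{reduction}.
\end{proof}

\subsection{Loewy Length at Most Five}

Let $\Gamma_r$ be obtained from the ladder $L_{r-1}$ by adding a vertex $s$ and an arrow $s\to x_1$, with no new relation. We first show that this algebra controls all the blocks.

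\begin{prop}\label{control}
If $\Gamma_r$ is representation-finite, then so is $B$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the quotient of $\tilde A$ by the vertices outside $[1-r,r-1]$, and set
$$U=\bigoplus_{e=1-r}^{0}P_e\ \oplus\ \bigoplus_{c=0}^{r-2}[0,c].$$
The $P_e$ in this sum are projective $\Lambda$-modules, and $[0,c]$ has the projective syzygy $[c+1,r-1]$. All summands of $U$ have their top at a vertex $\leq0$. So $U$ has no nonzero map to a module supported in $[1,r-1]$, and in particular none to $\tau_\Lambda U$. Since $U$ has $2r-1$ summands, it is a tilting $\Lambda$-module.

Put $s=P_0$, $x_i=[0,r-1-i]$ and $y_i=P_{-i}$ for $1\leq i\leq r-1$. Remark \ref{poset} then identifies $\End_\Lambda(U)$ with $\Gamma_r$ or its opposite. By Proposition \ref{triples}, there are only finitely many indecomposable triples over $\Lambda$ in which $X$ is a sum of quotients of $P_{1-r},\dots,P_0$ and $Y$ is supported in $[1,r-1]$.

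Let $\beta$ be a block. After renumbering the vertices we may assume that $\beta=[1,w]$, where $w<r$. The intervals in $\mathcal U_\beta$ and $\mathcal V_\beta$ are then $\Lambda$-modules of the two kinds just described. For $X=[e,j]\in\mathcal U_\beta$ and $Y=[u,c]\in\mathcal V_\beta$, condition \eqref{ineq} is the same for $\Lambda$ as for $A$, because $f_\Lambda(j+1)=\min(j+r,r-1)$ and $c\leq r-1$. By Lemma \ref{natural} (1), we obtain maps
$$\Ext^2_C(X,Y)\hookrightarrow\Ext^2_A(X,Y)\overset{\sim}{\longleftarrow}\Ext^2_\Lambda(X,Y).$$
Extend them to direct sums, and let $\iota:\Ext^2_C(X,Y)\to\Ext^2_\Lambda(X,Y)$ be the resulting injection. Morphisms of $\Lambda$-modules between the modules under consideration push down to morphisms of $C$-modules, and $\iota$ commutes with their action.

Suppose that $(X,Y,\iota\xi)$ decomposes. Then there are automorphisms of $X$ and $Y$ over $\Lambda$ which make $\iota\xi$ block diagonal. As $\iota$ is injective, their push-downs make $\xi$ block diagonal. In the same way, an isomorphism between $(X,Y,\iota\xi)$ and $(X',Y',\iota\xi')$ yields one between $(X,Y,\xi)$ and $(X',Y',\xi')$. So $\iota$ preserves indecomposability and reflects isomorphism. Therefore $(\mathcal U_\beta,\mathcal V_\beta)$ is finite over $C$, and Corollary \ref{reduction} applies.
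\end{proof}

\begin{theorem}\label{short}
If $r\leq5$, then $B$ is representation-finite.
\end{theorem}

\begin{proof}
For $r\leq5$, the algebra $\Gamma_r$ is a full subcategory of $\Gamma_5$. By Proposition \ref{control}, it suffices to prove that $\Gamma_5$ is representation-finite. The radical of each indecomposable projective $\Gamma_5$-module is indecomposable or zero. So, by Theorem \ref{tits}, we have to check that the Tits form $q=q_4+s^2-sx_1$ is weakly positive.

Put $y_5=0$, $\sigma=x_1+\dots+x_4$ and $z_i=y_i-y_{i+1}-x_i+\sigma/5$. Completing squares gives
\begin{align*}
2q={}&\tfrac12(2s-x_1)^2+\sum_{i=1}^4z_i^2+\Big(\sum_{i=1}^4z_i\Big)^2+\tfrac12(x_1-x_2)^2\\
&+\tfrac16(x_1-2x_2+2x_3)^2+\tfrac1{30}(x_1+x_2-4x_3+6x_4)^2 .
\end{align*}
Hence $q\geq0$, with equality only if $x=(2s,2s,s,0)$ and $y=(s,0,-s,-s)$. Such a vector has nonnegative coordinates only when it is zero.
\end{proof}

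\section{Representation-Infinite Endomorphism Algebras}

For $1\leq w<\min(n,r)$, consider the $A$-module
$$T_w=\bigoplus_{c=0}^{w-1}[0,c]\ \oplus\ \bigoplus_{e=w+1}^{n}P_e .$$
It has $n$ pairwise nonisomorphic indecomposable summands. The composition factors of $\tau_AT_w$ are among $S_1,\dots,S_w$, and none of these occurs in the top of $T_w$. So $T_w$ is a $\tau$-tilting module.

Let $R_w$ be the full subcategory of $\md\tilde A$ whose objects are the shifts of the summands of $T_w$. It contains $P_e$ exactly when $e$ is not congruent to any of $1,\dots,w$ modulo $n$. The description of morphisms after \eqref{hom} shows that $R_w$ is a Galois covering of $\End_A(T_w)$ with group $n\mathbb Z$.

\begin{prop}\label{ladder}
If $r\geq6$ and $n\geq r+5$, then $\End_A(T_5)$ is representation-infinite.
\end{prop}

\begin{proof}
For $1\leq i\leq5$, put $x_i=[0,5-i]$ and $y_i=P_{6-r-i}=[6-r-i,5-i]$. The top of $y_i$ lies in $[1-r,5-r]$, so it is negative and congruent to an element of $[6,n-1]$. Hence these ten intervals belong to $R_5$. They all contain $0$, and by Remark \ref{poset} they span the ladder $L_5$.

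The form $q_5$ vanishes at $x=(0,1,2,2,1)$, $y=(1,2,2,1,0)$. So $L_5$ is representation-infinite by Theorem \ref{tits}, and the statement follows from Theorem \ref{cover}.
\end{proof}

\begin{prop}\label{star}
Let $n,r\geq5$ with $r\not\equiv0,\pm1\pmod n$. Let $\ell$ be the number of integers $e$ with $5-r\leq e\leq-1$ which are not congruent to $1,2,3$ or $4$ modulo $n$. Then $\End_A(T_4)$ is representation-infinite if $\ell\geq4$, and it is wild if $\ell\geq5$.
\end{prop}

\begin{proof}
Take $p=2$ if $r\equiv-2\pmod n$, and $p=1$ otherwise. Put $m=p-r+1$, so that $P_m=[m,p]$. We claim that $P_m$ belongs to $R_4$. For $p=1$ this fails only if $r\equiv1,0,-1,-2$, and for $p=2$ it fails only if $r\equiv2,1,0,-1$. Both are excluded by the choice of $p$, since $n\geq5$.

Let $e_1<\dots<e_\ell$ be the integers in the statement, and write $X_c=[0,c]$. The objects $X_0,\dots,X_3,P_m,P_{e_1},\dots,P_{e_\ell}$ of $R_4$ all contain $0$, so Remark \ref{poset} applies. We have $m<e_1$. Each $P_{e_i}$ has its top at a negative vertex and its socle at a vertex $\geq4$, so it is incomparable with every $X_c$. There is a nonzero map $X_c\to P_m$ if and only if $c\geq p$, and there is none in the other direction. Therefore the Hasse diagram of these objects is the union of the chains
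$$X_3\to X_2\to X_1\to X_0,\qquad P_{e_\ell}\to\dots\to P_{e_1}\to P_m$$
and the arrow $X_p\to P_m$.

This is a tree with three branches at $X_p$, of lengths $1$, $2$ and $\ell+1$, and the full subcategory that we have found is its path algebra. The tree is of type $\tilde{\mathbb E}_8$ for $\ell=4$, and it is neither Dynkin nor Euclidean for $\ell\geq5$. We conclude by Theorem \ref{cover}.
\end{proof}

We can now put the two sections together.

\begin{theorem}\label{main}
Let $A=N(n,r)$. Assume that $n\geq13$, or that $n\geq5$ and $r\geq30$. Then $\End_A(T)$ is representation-finite for every support $\tau$-tilting module $T$ if and only if $r\leq5$ or $r\equiv0,\pm1\pmod n$. If this condition fails and $r\geq10$, then $\End_A(T_4)$ is wild.
\end{theorem}

\begin{proof}
Sufficiency is given by Theorems \ref{residues} and \ref{short}. For the rest, suppose that $r\geq6$ and $r\not\equiv0,\pm1\pmod n$.

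Let $n\geq13$. If $r\leq8$, then Proposition \ref{ladder} applies. If $r=9$, then the integers $-1,\dots,-4$ show that $\ell\geq4$ in Proposition \ref{star}. If $r\geq10$, then $-1,\dots,-5$ show that $\ell\geq5$.

Now let $n\geq5$ and $r\geq30$. Any five consecutive integers include one which is not congruent to $1,2,3$ or $4$ modulo $n$. Since $[5-r,-1]$ contains at least $25$ integers, we again have $\ell\geq5$.
\end{proof}

\begin{cor}\label{answer}
There are representation-finite string algebras with a Gorenstein-projective $\tau$-tilting module whose endomorphism algebra is wild. In particular, the answer to Question \ref{question} is negative.
\end{cor}

\begin{proof}
Every module over a self-injective algebra is Gorenstein-projective. So we may take $T_4$ over $N(13,10)$.
\end{proof}

The following example answers Question \ref{question} without any use of coverings.

\begin{ex}
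Let $A=N(11,6)$ and
$$T=T_5=[0,0]\oplus[0,1]\oplus\dots\oplus[0,4]\oplus P_6\oplus\dots\oplus P_{11}.$$
Let $T'$ be the sum of all these summands except $P_{11}$. Up to shift, they are the ten intervals in the proof of Proposition \ref{ladder}. By \eqref{hom}, there are no nonzero maps between one of those intervals and a nontrivial shift of another. So $\End_A(T')$ is the ladder $L_5$. This representation-infinite algebra has the form $eBe$ for an idempotent $e$ of $B=\End_A(T)$, and thus $B$ is representation-infinite.
\end{ex}

\begin{rmk}\label{left}
For $n\leq3$, Theorem \ref{residues} covers every $r$. The pairs $(n,r)$ which are not decided above are those with $n=4$, $r\geq6$ and $r\equiv2\pmod4$, together with some of the finitely many pairs with $5\leq n\leq12$ and $6\leq r\leq29$.
\end{rmk}

\end{document}
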